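# Planck-Star Tunnelling Amplitude: Exact Crossing Time and Large-Mass Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christodoulou, Rovelli, Speziale and Vilensky derived a Lorentzian spinfoam amplitude $W(m,T)$ for a black hole of mass $m$ to become a white hole after a time $T$. It has since been estimated at large mass and computed numerically at small mass. Here we evaluate it at large mass with controlled errors, and obtain its exponent as a critical value of an elementary function. The boundary data lie on an elliptic umbilic caustic. As a result, the amplitude exceeds the existing estimate by a factor exponential in a power of the mass. For Immirzi parameter $\gamma<1$, the dominant saddle is a continuation of Euclidean four-simplices. We also show that, at fixed horizon area, the crossing time $2\pi m/\gamma$ is exact for every mass and on every time-symmetric triangulation, internal faces included.

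## I. Introduction

A black hole may end its life by tunnelling into a white hole. Haggard and Rovelli showed that the Einstein equations need to fail only in a compact region for this to happen [1]. Christodoulou, Rovelli, Speziale and Vilensky [2] triangulated this region with two four-simplices and derived its amplitude $W(m,T)$ in covariant Loop Quantum Gravity. They left the amplitude unevaluated, and reported tentative indications of a lifetime of order $m^2$. The question has practical weight, since current phenomenology uses both a quadratic lifetime [3] and an exponentially small rate [4].

The best analytic estimate is due to Christodoulou and D'Ambrosio [5], with details in [6]. They inserted the leading fixed-spin asymptotics into the spin sum, for complexes without internal faces. They found a crossing time linear in the mass, equal to $2\pi m/\gamma$ for the data of [2], and a suppression Gaussian in the extrinsic curvature. Frisoni recovered this crossing time for the two-vertex amplitude, numerically at small spins and analytically for states sharp in the area [7]. Han, Qu and Zhang computed complex critical points numerically on a larger complex [8]. Donà, Haggard, Rovelli, Sreeram and Taddei pointed out that the Gaussian measures a mismatch between the boundary state and a degenerate classical geometry [9].

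The large-mass estimate faces two difficulties. The answer is exponentially small, so power-law corrections to the summand could overwhelm it. Moreover, the four-simplices of [2] have zero volume, and we shall see that the stationary phase formula fails exactly there.

Our first aim is to overcome both difficulties. We bound the whole noncompact integration domain, identify the caustic, determine which complex saddle dominates, and compute its action. The estimate of [5] turns out to be the first term of the exponent. The second term also diverges with the mass.

Our second aim is to find what survives beyond the lowest order. We show that time reflection fixes the crossing time at all orders of the vertex expansion.

Section II states the assumptions and results, and Section III gives the intuitive picture. Section IV writes the amplitude. Section V derives the exact crossing time. Sections VI to IX contain the large-mass evaluation, and Section X extracts the lifetime. Appendix A derives the properties of a single wedge. Appendix B collects the final formulas.

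## II. Tunnelling times

We use Planck units. The boundary of the quantum region consists of two balls $B_-$ and $B_+$, glued along a sphere that we call the corner. In [2] each ball is cut into four tetrahedra. The dual graph has four corner links and twelve radial links.

The state on a link $\ell$ is a Gaussian in the spin, with centre $\lambda_\ell$, squared width $\sigma_\ell$ and phase $\varphi_\ell$:

$$
\begin{array}{l|ccc}
&\lambda_\ell&\sigma_\ell&\varphi_\ell\\ \hline
\text{corner}&\lambda=m^2/2\gamma&\sigma_o=\epsilon\lambda&\varphi_o=\gamma T/2m-\pi\\
\text{radial, in }B_\pm&\lambda/\sqrt6&\sigma=\rho\epsilon\lambda&\mp\varphi
\end{array}\tag{1}
$$

Here $\varphi=\gamma\zeta$ modulo $4\pi$, and $\zeta=32\sqrt6/9$ is the radial boost angle found in [2]. The state of [2] has $\epsilon=\lambda^{-1/2}$ and $\rho=6^{-1/4}$. A heat-kernel time proportional to $m^{-2}$, as considered in [5], corresponds to constant $\epsilon$ and $\rho=1$.

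Our assumptions are the following.

1. We keep the physical setting of [2]: a spherical null shell, no Hawking radiation, and symmetry under time reflection.

2. We use the highest-weight form of the boundary state, as in the final formula of [2].

3. We hold the corner area at its horizon value, dropping a factor $(1+e^{-T/2m})^2$ in $\lambda$. Equation (4) below also holds with this factor restored, since $\lambda$ is a free parameter there.

4. For the large-mass evaluation only, we use the two-vertex complex and take $\lambda^{-2/3}\ll\epsilon\le\epsilon_0$, with $\epsilon_0$ a small constant. Small $\epsilon$ is also the condition for the highest-weight form to apply. We fix $\rho>0$, $\gamma\ne1$ and $0<|\varphi|<\pi$. This includes all $0<\gamma<0.36$, and so the values suggested by black hole entropy.

Three times have been extracted from the amplitude. Take $|W|^2$, normalized on one period $0\le T\le4\pi m/\gamma$, as a probability density. Its mean is the crossing time $T_c$ of [5]. The time $\tau_q$ at which the accumulated probability reaches $1-1/e$ is the lifetime of [2]. The lifetime of [5] is instead

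$$\tau=m\,|W(m,T_c)|^{-2}.\tag{2}$$

Our first result is that, on any time-symmetric triangulation and for any mass,

$$W(m,T)=\sum_{J=0}^\infty p_J(m)\,e^{iJ\varphi_o},\qquad p_J\ge0.\tag{3}$$

It follows that $T_c=2\pi m/\gamma$ exactly.

Our second and main result is the large-mass form of the amplitude. Put $\kappa_\pm=\varphi_o\pm\sqrt6\,\rho\varphi$. Uniformly on compact sets where $|\varphi_o|<\pi$ and $\kappa_\pm\ne0$,

$$W=B\,\lambda^{3/2}\epsilon^{7}\,e^{\lambda F}\left[1+O\!\left(\frac1{\lambda\epsilon^{3/2}}\right)\right].\tag{4}$$

The constant $\epsilon_0$ may depend on the compact set. The factor $B$ is a continuous, nonvanishing function of $\sqrt\epsilon$ and $\varphi_o$, including at $\epsilon=0$. The exponent $F$ is given in closed form in Section IX. Its expansion begins with

$$\mathrm{Re}\,F=-\epsilon\,(2\varphi_o^2+6\rho\varphi^2)+\frac{8\max(1,\gamma)}{\sqrt3}\,\epsilon^{3/2}\sum_\pm|\kappa_\pm|^{3/2}+O(\epsilon^2).\tag{5}$$

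The first term is the Gaussian of [5,6].

## III. The physical picture

This section is only a guide, and the derivation does not rely on it.

Consider a four-simplex built over a regular tetrahedron, with its apex above the centre. It is Euclidean if the ratio of radial to corner areas exceeds $1/\sqrt6$, and Lorentzian if the ratio is slightly smaller. The data (1) sit on the threshold. Every area fluctuation in the boundary state therefore probes both signatures.

Near the threshold the dihedral angles grow like the square root of the change in area. A small fluctuation can then supply a comparatively large part of the extrinsic curvature that the boundary state requires. This is the origin of the positive term of order $\epsilon^{3/2}$ in (5). Euclidean angles enter the phase of the vertex with weight one, and Lorentzian angles with weight $\gamma$ [10]. The larger weight wins.

## IV. The boundary state and its amplitude

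Let $n_a$, $a=1,\dots,4$, be the outward unit normals of a regular tetrahedron, so that $n_a\cdot n_b=-1/3$ for $a\neq b$. Cut the tetrahedron into four from its centre. The piece $a$ has outward normals $n_a$ and

$$n_{ab}=\sqrt{3/8}\,(n_b-n_a).\tag{6}$$

They satisfy the closure relation

$$n_a+\frac1{\sqrt6}\sum_{b\ne a}n_{ab}=0.\tag{7}$$

The prescription of [2] peaks each holonomy on the Levi-Civita transport, followed by a rotation about the normal through $\gamma$ times the boost angle. The boost angle is $T/2m$ at the corner and $\mp\zeta$ in $B_\pm$.

We apply this prescription in a convenient gauge. On $B_-$ we use the Cartesian triad. On $B_+$ we use the opposite triad, so that the boundary is consistently oriented. This reverses the components of all normals in $B_+$. The Levi-Civita transport is then trivial on the radial links.

Across a corner triangle the transport reverses the components of tangent vectors, so it is a rotation by $\pi$ about $n_a$. We lift it to $SU(2)$ in the same way on all corner links. This gives the phases in (1), including the shift by $\pi$ that also appears in [5]. A convention without this shift translates the $T$ dependence by half a period.

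Let $\mathcal D_j(g)$ be the lowest-spin block of the $(\gamma j,j)$ representation of $SL(2,\mathbb C)$. Let $|n\rangle$ be the spin-$j$ coherent state, and $d_j=2j+1$. Contracting the state with the spinfoam gives

$$W=\sum_{\{j_\ell\}}\prod_\ell d_{j_\ell}\,e^{-(j_\ell+\frac12-\lambda_\ell)^2/2\sigma_\ell+i\varphi_\ell j_\ell}\;A(j),\tag{8}$$

$$
\begin{aligned}
A(j)=\int\prod_a dg_a^-dg_a^+\;&\prod_a\langle n_a|\mathcal D(g_a^+)^\dagger\,\mathcal D(g_a^-)|n_a\rangle\\
\times&\prod_{a<b}\langle n_{ab}|\mathcal D\big((g_b^-)^{-1}g_a^-\big)|n_{ab}\rangle\;
\overline{\langle n_{ab}|\mathcal D\big((g_b^+)^{-1}g_a^+\big)|n_{ab}\rangle}.
\end{aligned}\tag{9}
$$

Each factor carries the spin of its link. As in [2], the integrals on the internal edge have been dropped. We have used the fact that reversing the normals conjugates a matrix element (Appendix A). Normalizing the state changes $W$ by a factor that is independent of $T$ and bounded above and below by powers of $\lambda$.

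## V. Time reflection

Take any triangulation of the region between $B_-$ and a middle slice $B_0$, which meets $B_-$ only at the corner. Glue it to its mirror image. The labels of the state on $B_-$ may be arbitrary and independent of $T$. Those on $B_+$ are their time reverses, and every corner link has the phase $\varphi_o$. Internal faces carry the usual weight $d_j$ and any mirror-symmetric spin cutoff. All sums and integrals converge absolutely, by the bounds at the start of Section VI.

The argument is a form of reflection positivity [11]. There are three kinds of faces.

A face that lies in the past half has a mirror image with the complex conjugate amplitude. For an internal face this holds because the trace of a product of $\mathcal D$'s is real (Appendix A). For a boundary face it holds because both the normals and the phase are reversed.

A face dual to a triangle inside $B_0$ contributes $d_j\,\mathrm{tr}[X_f(g^+)^\dagger X_f(g^-)]$. Here $X_f$ is the product of the $\mathcal D$'s along half of the face.

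A corner face contributes $e^{i\varphi_oj}\langle n|X_f(g^+)^\dagger X_f(g^-)|n\rangle$, times a positive weight.

Fix the spins $\mathbf j$ of the last two kinds of faces. Form the tensor product of the corresponding $X_f(g^-)$ and $X_f(g^-)|n\rangle$, and multiply it by the amplitudes of the past faces. Integrating over $g^-$ and summing over the past spins gives a vector $\Phi(\mathbf j)$. The future half gives its adjoint. Hence

$$W=\sum_{\mathbf j}c(\mathbf j)\,\|\Phi(\mathbf j)\|^2\,e^{i\varphi_oJ},\qquad c(\mathbf j)\ge0,\tag{10}$$

where $J$ is the sum of the corner spins. Gauge invariance makes the sum of the spins at each node an integer. Adding over the nodes of $B_-$ shows that $J$ is an integer. This proves (3).

Unless $W$ vanishes identically, $|W|^2$ is therefore an even, $2\pi$-periodic function of $\varphi_o$, with a global maximum at $\varphi_o=0$. The value $2\pi m/\gamma$ is at once the mean, the median and a most probable value of $T$. It also follows that

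$$2\pi m/\gamma<\tau_q<4\pi m/\gamma.$$

It was suggested in [2] that higher orders would give access to large $T$, and that the density would decay exponentially. Neither happens on any of these triangulations. The period does not grow under refinement as long as the boost is concentrated on one corner.

## VI. Localization of the integral

We return to the two-vertex complex. In each corner factor of (9), insert $1=d_j\int dn'_a\,|n'_a\rangle\langle n'_a|$. The integrand becomes a product of twenty wedge factors $\langle n'|\mathcal D_j(g)|n\rangle$ or their conjugates.

Appendix A proves the bound

$$|\langle n'|\mathcal D_j(g)|n\rangle|\le d_j\,\frac r{\sinh r}\,\mu(g;n,n')^{2j},\tag{11}$$

where $r$ is the rapidity of $g$. The function $\mu\in[0,1]$ is continuous and independent of $j$. Write $L$ for half the Pauli matrices. Then $\mu$ has two further properties.

(a) It equals one only if $g=h'e^{wL_3}h^{-1}$, where $w\in\mathbb C$ and $h,h'\in SU(2)$ rotate $\hat z$ to $n,n'$. We call such a wedge *aligned*.

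(b) Suppose that $g=h'e^{rL_3}h^{-1}$ with $r\to\infty$, and that $\mu\to1$. Then $n$ approaches $\pm h\hat z$ and $n'$ approaches $\pm h'\hat z$.

At each vertex, let $x_0$ be the origin of hyperbolic space and put $x_a=g_ax_0$. The ten rapidities are the distances $r_{AB}$ between these five points. We have $r/\sinh r\le Ce^{-9r/10}$, and the inequality of arithmetic and geometric means gives

$$\prod_{A<B}e^{-9r_{AB}/10}\le\frac15\sum_A\prod_{B\ne A}e^{-9r_{AB}/4}.\tag{12}$$

Each term is integrable, because volumes grow like $e^{2r}$. This is the known finiteness of the vertex [12]. It shows that $A(j)$ is bounded by a polynomial in the spins.

### A. Aligned configurations

Suppose all wedges are aligned. At either vertex, $g_b^{-1}g_a=e^{w_{ab}\,n_{ab}\cdot L}$. Consider the identity

$$(g_c^{-1}g_b)(g_b^{-1}g_a)=g_c^{-1}g_a.$$

The three axes $n_{ab},n_{bc},n_{ac}$ lie in one plane and are pairwise independent. The component orthogonal to this plane gives $\sinh(w_{ab}/2)\sinh(w_{bc}/2)=0$. So one of the factors is $\pm1$. The other two elements then agree up to sign and have different axes, so they are $\pm1$ too.

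Thus $g_a=\pm g$ for a single $g$. Alignment of the corner wedges makes $g^\dagger g$ commute with all four $n_a\cdot L$. Hence $g\in SU(2)$ and $n'_a=gn_a$. The two vertices share the $n'_a$, so they have the same $g$ up to sign.

Up to signs and a global rotation, the only aligned configuration is therefore $g_a^\pm=1$, $n'_a=n_a$. The sum over signs vanishes unless the spins at each node add up to an integer. When they do, it gives a constant factor.

### B. Infinite boosts

We must also exclude sequences that go to infinity while all $\mu$ tend to one. Take such a sequence, passing to subsequences as needed. At a vertex where it is unbounded, let $x_a$ be the point farthest from $x_0$.

Suppose first that $r_{ab}\to\infty$ for some $b$. Let $\vartheta$ be the angle at $x_a$ between the geodesics to $x_0$ and $x_b$. The hyperbolic law of cosines and $r_{0b}\le r_{0a}$ give

$$1-\cos\vartheta\le\frac{\cosh r_{0a}}{\sinh r_{0a}\,\sinh r_{ab}}\to0.$$

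By (b), these geodesics leave the frame $a$ along $\pm n_a$ and $\pm n_{ab}$ in the limit. These directions are not parallel, which is a contradiction.

Suppose instead that all $r_{ab}$ stay bounded. Then the radial wedges converge to aligned ones, so $g_b^{-1}g_a\to\pm1$ by the argument above. All four frames see the receding point $x_0$ in the same limiting direction. By (b) this direction is parallel to every $n_a$, which is again impossible.

It follows that the product of the twenty $\mu$'s stays below a constant smaller than one outside any neighbourhood of the aligned configurations. By (11) and (12), that whole region contributes $O(e^{-c\lambda})$ to $A(j)$, uniformly in the window $|j_\ell-\lambda_\ell|\le\lambda_\ell/2$. Here and below, $c$ and $C$ denote positive constants independent of $\lambda$ and $\epsilon$.

## VII. The caustic

Define the real-linear, purely imaginary function

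$$\theta(w)=i\,\mathrm{Im}[(1+i\gamma)w]=\tfrac12\big[(1+i\gamma)w-(1-i\gamma)\bar w\big].$$

Take a wedge with $n=n'=\hat z$ and $g=\exp\begin{pmatrix}w/2&p\\q&-w/2\end{pmatrix}$ near the identity. Appendix A shows that, up to $O(e^{-cj})$, it is $d_j$ times an integral of $e^{j[s(g)+O(|\xi|^2)]}$ over a small disc in $\xi\in\mathbb C$. The bracket is analytic, with real part at most $\mathrm{Re}\,s(g)-|\xi|^2$. Moreover,

$$s(g)=\theta(w)-\tfrac12\Big(|q|^2+|(1+i\gamma)p+i\gamma\bar q|^2\Big)\big[1+O(|w|+|p|+|q|)\big].\tag{13}$$

At an aligned wedge the variation $g\to e^{X'\cdot L}g\,e^{X\cdot L}$ therefore gives

$$\delta s=\theta(n\cdot X+n'\cdot X').\tag{14}$$

In particular, an aligned configuration is stationary whenever closure holds at each boundary node, as in [10].

Now write $g_a^\pm=e^{X_a^\pm\cdot L}$ with $X_a^\pm\in\mathbb C^3$. Obtain $n_a'$ from $n_a$ by the rotation $e^{it_a\cdot L}$, with $t_a$ real and orthogonal to $n_a$. Fix the global rotation by $\sum_a\mathrm{Im}\,X_a^-=0$. Together with the twenty $\xi$'s, this leaves $48+8-3+40=93$ real variables $x$. For allowed spins in the window,

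$$A(j)=\Pi(j)\int_\Omega dx\;a(x)\,e^{\sum_\ell j_\ell s_\ell(x)}+O(e^{-c\lambda}).\tag{15}$$

Here $\Pi$ is a product of 24 factors $d_j$, and $\Omega$ is any small neighbourhood of the origin. The functions $a$ and $s_\ell$ are analytic, with $a(0)\ne0$, $s_\ell(0)=0$ and $\mathrm{Re}\,s_\ell\le0$. Put $S=\sum_\ell(\lambda_\ell/\lambda)s_\ell$. By Section VI A, $\mathrm{Re}\,S<0$ for $x\ne0$.

By (13), the Hessian of $\mathrm{Re}\,S$ is null exactly on the solutions of $\xi=0$ and

$$X_a^\pm-X_b^\pm\in\mathbb C\,n_{ab},\qquad X_a^\pm-it_a\in\mathbb C\,n_a.\tag{16}$$

Summing the first condition around a triangle shows that its three coefficients of proportionality are equal. Hence $X_a^\pm=X^\pm\mp w_\pm n_a$. The second condition makes $\mathrm{Re}\,X^\pm$ and $X^+-X^-$ parallel to every $n_a$, so they vanish. The gauge condition then gives $X^\pm=0$ and $t_a=0$. The null space is

$$X_a^\pm=\mp w_\pm n_a,\qquad w=(w_+,w_-)\in\mathbb C^2.\tag{17}$$

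Write $x=(w,y)$, with $y\in\mathbb R^{89}$ vanishing on this space. The Hessian of $\mathrm{Re}\,S$ in $y$ is negative definite.

We now compute the action at $y=0$. For $g_a=e^{w\,n_a\cdot L}$ and $t=\tanh(w/2)$,

$$g_b^{-1}g_a=\cosh^2\frac w2\left[1+\frac{t^2}3-2\sqrt{\frac83}\;t\,n_{ab}\cdot L+2it^2(n_a\times n_b)\cdot L\right].\tag{18}$$

This is within $O(w^2)$ of the aligned element $e^{w'n_{ab}\cdot L}$, where

$$\tanh\frac{w'}2=-\sqrt{\frac83}\,\frac t{1+t^2/3},\qquad w'=-\sqrt{\frac83}\left(w+\frac{w^3}{18}\right)+O(w^5).$$

By (13), the corner and radial exponents are

$$s_o=\theta(w_+)+\theta(w_-),\qquad s_\pm=-\sqrt{\tfrac83}\;\theta\!\left(w_\pm+\tfrac1{18}w_\pm^3\right)+O(|w|^4).\tag{19}$$

The linear terms cancel in $S=4s_o+\sqrt6\,(s_++s_-)$, and

$$S(w,0)=-\tfrac29\sum_\pm\theta(w_\pm^3)+O(|w|^4),\qquad\partial_yS(w,0)=O(|w|^2).\tag{20}$$

The second estimate follows from (14) and (7), because every wedge is aligned up to $O(w^2)$.

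Thus the full Hessian has four null directions, and each vertex has the cubic form of an elliptic umbilic. The corresponding diffraction integral is

$$U(Y)=\int_{\mathbb C}d^2w\;e^{-\frac29\theta(w^3)+Y\theta(w)}.\tag{21}$$

It is an oscillatory integral for real $Y$, and extends to an entire function. We use the known identity [13]

$$\int_{\mathbb C}d^2v\;e^{2i\,\mathrm{Re}(v^3/3+zv)}=\pi^2\big[\mathrm{Ai}(z)\mathrm{Bi}(\bar z)+\mathrm{Bi}(z)\mathrm{Ai}(\bar z)\big].$$

The substitution $w=-[3/(\gamma-i)]^{1/3}v$ gives

$$U(Y)=\pi^2\Big(\frac9{1+\gamma^2}\Big)^{1/3}\big[\mathrm{Ai}(z)\mathrm{Bi}(\tilde z)+\mathrm{Bi}(z)\mathrm{Ai}(\tilde z)\big],\tag{22}$$

where $z=-\frac12 3^{1/3}(\gamma-i)^{2/3}Y$ and $\tilde z=-\frac12 3^{1/3}(\gamma+i)^{2/3}Y$.

## VIII. The sum over spins

### A. Poisson summation

Insert (15) into (8). Outside the window the Gaussian is at most $e^{-c\|j-\lambda\|/\epsilon}$. For small $\epsilon$ this overcomes both the polynomial bound on $A$ and the at most exponential growth of the integral in (15). We may therefore sum that integral over the whole lattice of allowed spins, negative values included. The error is $O(e^{-c\lambda})$.

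This lattice contains $\mathbb Z^{16}$, so its dual consists of integer vectors $N$. Poisson summation gives a constant times

$$\sigma_o^8\sum_N\int_\Omega dx\;a_N(x)\,\exp\sum_\ell\Big(\lambda_\ell u_\ell+\tfrac12\sigma_\ell u_\ell^2\Big),\qquad u_\ell=s_\ell+i\varphi_\ell+2\pi iN_\ell.\tag{23}$$

The factors $a_N$ are Gaussian moments of a polynomial of degree 40, multiplied by $a(x)e^{-\sum u_\ell/2}$. They are polynomially bounded in $\lambda$ and $N$. For $N=0$, the factor is $\lambda^{40}[1+O(1/\lambda)]$ times a nonvanishing analytic function.

Choose $\Omega$ so that $|s_\ell|\le\eta$, for a small $\eta$. Since $\mathrm{Re}\,s_\ell\le0$, each link satisfies

$$\mathrm{Re}\big(\lambda_\ell u_\ell+\tfrac12\sigma_\ell u_\ell^2\big)\le-\tfrac12\sigma_\ell\big[(\varphi_\ell+2\pi N_\ell)^2-2\eta|\varphi_\ell+2\pi N_\ell|-\eta^2\big].$$

For all $|\varphi_o|\le\pi$ this gives the rough bound

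$$|W|\le\lambda^C\exp\Big(-\tfrac12\sum_\ell\sigma_\ell\varphi_\ell^2+C\eta\,\sigma_o\Big).\tag{24}$$

If $|\varphi_o|<\pi$ and $\eta$ is small enough, the terms with $N\ne0$ add up to at most $\lambda^Ce^{-c\sigma_o}e^{-\sum\sigma_\ell\varphi_\ell^2/2}$. We shall find that the term $N=0$ is at least a power of $\lambda$ times $e^{-\sum\sigma_\ell\varphi_\ell^2/2}$. Since $\sigma_o\ge\lambda^{1/3}$, the other terms are negligible. The errors $O(e^{-c\lambda})$ are negligible too, once $\epsilon_0$ is chosen small after fixing $\Omega$.

We are left with the integral of $e^{\lambda S_\epsilon}$, where

$$\lambda S_\epsilon(x)=\sum_\ell\Big[\lambda_\ell(s_\ell+i\varphi_\ell)+\tfrac12\sigma_\ell(s_\ell+i\varphi_\ell)^2\Big].\tag{25}$$

### B. The regular directions

Take $\Omega=\{|w|\le\delta,\ |y|\le\delta'\}$ with $\delta\ll\delta'$. Complexify $(w,\bar w)$ to independent variables $(w,\tilde w)$. By (20) and the implicit function theorem, the equation $\partial_yS_\epsilon=0$ has a unique small solution $y_c=O(|w|^2+\epsilon)$. It is holomorphic in $w$, $\tilde w$ and $\epsilon$.

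Translate the $y$ contour by $y_c$. On the translated ball the real part of $S_\epsilon$ falls quadratically from the centre. The surface swept by the rim contributes an exponentially smaller amount. Laplace's method then gives $\lambda^{-89/2}e^{\lambda S_{\rm eff}}$, times a holomorphic factor. Apart from the overall $\lambda^{40}$, this factor has a nonzero limit, with uniform corrections $O(1/\lambda)$.

From (19), (20) and (25),

$$S_{\rm eff}=S_\epsilon(0)+\sum_\pm\Big[-\tfrac29\theta(w_\pm^3)+4i\epsilon\kappa_\pm\theta(w_\pm)\Big]+O\big((|w|^2+\epsilon)^2\big),\tag{26}$$

where $S_\epsilon(0)=4i\varphi_o-\epsilon(2\varphi_o^2+6\rho\varphi^2)$.

At $\epsilon=0$ and on the real rim $|w|=\delta$, the original $y$ integral is exponentially small, because $\mathrm{Re}\,S<0$ there. Hence $\mathrm{Re}\,S_{\rm eff}\le-c$ on this rim. By continuity the same holds for small $\epsilon$.

### C. The contour

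Complex critical points are a familiar tool in spinfoams [8,14]. Here sixteen of them coalesce, and we must determine which one governs the integral.

The cubic term of (26) is $iG$, where $G$ is a real cubic form on $\mathbb R^4$ whose gradient vanishes only at the origin. Tilt the contour by $w\to w+it|w|\nabla G/|\nabla G|$, with $t$ increasing from zero to a small constant. This lowers the real part of the cubic by at least $ct|w|^3$. At $\epsilon=0$ it changes the remainder only by $O(t|w|^4)$. The surface swept by the rim therefore contributes $O(e^{-c\lambda})$, also for small $\epsilon$.

Now put $w=\sqrt\epsilon\,\omega$ and $\Lambda=\lambda\epsilon^{3/2}$. Apart from $\lambda S_\epsilon(0)$, the exponent is $\Lambda$ times

$$f(\omega)+\sqrt\epsilon\;O\big((1+|\omega|^2)^2\big),\qquad f=\sum_\pm\Big[-\tfrac29\theta(\omega_\pm^3)+4i\kappa_\pm\theta(\omega_\pm)\Big].\tag{27}$$

On the tilted contour we have $\sqrt\epsilon|\omega|=O(\delta)$. The real part of (27) is thus below $-c|\omega|^3$ outside a fixed large ball. That part of the $\omega$ integral is bounded as $\Lambda\to\infty$. What remains is a fixed compact chain, whose boundary lies where $\mathrm{Re}\,f$ is large and negative.

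The polynomial $f$ is a sum of four cubics, one in each of $\omega_\pm,\tilde\omega_\pm$. For such a function, the sixteen products of one-variable steepest-descent paths generate the homology relative to the region $\mathrm{Re}\,f\ll0$ [15]. Our chain can therefore be deformed into an integer combination of these products. The deformation takes place in a compact set independent of $\epsilon$ and $\lambda$, where the remainder in (27) is uniformly $O(\sqrt\epsilon)$.

At each vertex the critical points satisfy $\omega^2=\tilde\omega^2=6i\kappa$. Their critical values are

$$\tfrac83\,i\kappa\beta\omega,\qquad\beta=\begin{cases}i\gamma&\text{if }\tilde\omega=\omega,\\1&\text{if }\tilde\omega=-\omega.\end{cases}$$

The real parts are $\pm(8/\sqrt3)|\beta||\kappa|^{3/2}$. Since $\gamma\ne1$, exactly one of the sixteen critical points is highest. It has $\beta=1$ at both vertices if $\gamma<1$, and $\beta=i\gamma$ at both if $\gamma>1$.

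To see that its integer coefficient is nonzero, consider the integral of $e^{\Lambda f}$ over the full tilted contour. By (21) it equals $\Lambda^{-4/3}\prod_\pm U(4i\kappa_\pm\Lambda^{2/3})$. It suffices to show that, for imaginary $Y$, the function (22) grows at the largest possible rate, $\frac23|\mathrm{Re}\,z^{3/2}|+\frac23|\mathrm{Re}\,\tilde z^{3/2}|$.

By conjugation we may take $Y=i|Y|$. Then

$$\arg z=-\tfrac\pi2-\tfrac23\,\mathrm{arccot}\,\gamma,\qquad\arg\tilde z=-\tfrac\pi2+\tfrac23\,\mathrm{arccot}\,\gamma.$$

In the sector $-\pi<\arg<-\pi/3$, the function $\mathrm{Ai}$ grows and $\mathrm{Bi}\sim-i\,\mathrm{Ai}$. In the sector $|\arg|<\pi/3$, the function $\mathrm{Bi}$ grows and $\mathrm{Ai}$ decays. The point $z$ always lies in the first sector.

For $\gamma<1$, the point $\tilde z$ lies in the second sector, and $\mathrm{Ai}(z)\mathrm{Bi}(\tilde z)$ dominates. For $\gamma>1$ it lies in the first, and the bracket in (22) is asymptotic to $-2i\,\mathrm{Ai}(z)\mathrm{Ai}(\tilde z)$. In both cases both factors grow. The highest saddle therefore contributes.

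For small $\epsilon$ this saddle persists and remains nondegenerate and highest. It depends analytically on $\sqrt\epsilon$ and $\varphi_o$. Let $F$ be the value of $S_\epsilon$ there. The four-dimensional saddle point formula gives a factor $\epsilon^2\Lambda^{-2}$, with relative error $O(1/\Lambda)$. The powers combine to

$$\sigma_o^8\,\lambda^{40}\,\lambda^{-89/2}\,\epsilon^2\Lambda^{-2}=\lambda^{3/2}\epsilon^7.$$

This proves (4) and (5).

The same elimination of $y$ and the same tilt apply directly to (15), with $w=\lambda^{-1/3}\omega$. For allowed spins with $j_\ell-\lambda_\ell=O(\lambda^{1/3})$ they give

$$A(j)=A_0\,\lambda^{-131/6}\big[U(Y_+)U(Y_-)+O(\lambda^{-1/3})\big].\tag{28}$$

Here $A_0\ne0$ and $Y_\pm=\lambda^{-1/3}\big(\sum_aj_a-\sqrt{8/3}\sum_{a<b}j_{ab}^\pm\big)$. This formula replaces the usual fixed-spin asymptotics across the change of signature.

## IX. The exponent in closed form

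We now locate the saddle exactly. We first construct critical points of $\sum_\ell j_\ell s_\ell$ for symmetric spins, equal to $j_o$ on the corner links and $j_\pm$ on the radial links. Such spins generally violate closure. We restore it by an imaginary rotation, as is done for coherent intertwiners [16]. We describe the past vertex. The future vertex is identical, with all normals reversed.

Multiply each $g_a$ on the right by $e^{\chi n_a\cdot L}$, with $\chi$ imaginary. On the space (17) this shifts $(w,\tilde w)$ to $(w+\chi,\tilde w-\chi)$. By $SU(2)$ covariance, it is equivalent to acting with this matrix on the boundary spinors at the node $a$, and with its inverse on their duals. The equivalence is analytic in $\chi$, so it persists for real $\chi$.

For real $\chi$, the spinor $n_a$ is multiplied by $e^{\chi/2}$, which adds $\chi$ to $s_o$. The radial spinors are rescaled, and their directions become

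$$m_{ab}=-\cos\alpha\;n_a+\sin\alpha\;e_{ab},\qquad\cot\alpha=\sinh(\mathrm{arsinh}\sqrt2-\chi).$$

Here the unit vector $e_{ab}$ is defined by $n_b=-\frac13n_a+\frac{2\sqrt2}3e_{ab}$. The rescalings only add constants to the action.

For these new data take $g_a=e^{\psi\,n_a\cdot L}$, with $\psi$ either real or imaginary. Then $\theta(\psi)=\beta\psi$, with $\beta=i\gamma$ or $\beta=1$ respectively. The corner wedges are aligned with $n'_a=n_a$. A radial wedge is aligned if $g_am_{ab}=-g_bm_{ba}$, where the group acts by complex rotations.

The half-turn about $n_a+n_b$ exchanges $a$ and $b$. The alignment condition therefore says that $g_am_{ab}$ is orthogonal to $n_a+n_b$. This reads $-\frac23\cos\alpha+\frac{2\sqrt2}3\sin\alpha\cosh\psi=0$, or

$$\cot\alpha=\sqrt2\cosh\psi.\tag{29}$$

This fixes $\chi$ as a function of $\psi$. We obtain $s_o=P(\psi_+)+P(\psi_-)$, where

$$P(\psi)=\beta\psi+\mathrm{arsinh}\sqrt2-\mathrm{arsinh}(\sqrt2\cosh\psi).\tag{30}$$

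By (14), the configuration is stationary in all variables if the new normals close:

$$j_o=3j_\pm\cos\alpha(\psi_\pm).\tag{31}$$

By tetrahedral symmetry, the six radial exponents at a vertex have a common value $Q(\psi)$. Stationarity along the family gives $4j_oP'+6j_\pm Q'=0$, that is, $Q'=-2P'\cos\alpha$. Integrating from $Q(0)=0$,

$$Q(\psi)=\ln\frac{1+2\cosh^2\psi}3-2\beta\,\mathrm{arsinh}\Big(\sqrt{\tfrac23}\,\sinh\psi\Big).\tag{32}$$

All these relations are analytic in $\psi_\pm$ and linear in the spins. They therefore hold for small complex $\psi_\pm$ and complex spins.

For $\beta=1$ there is a direct check. The group elements then lie in the complexification of $SU(2)$. Equation (18) with $w=P$ gives $e^{Q/2}=(1+2\cosh P-\sqrt6\sinh P)/3$, which agrees with (30) and (32).

The restriction of (25) to this family is

$$\mathcal F(\psi_+,\psi_-)=4u_o+2\epsilon u_o^2+\sum_\pm\big(\sqrt6\,u_\pm+3\rho\epsilon u_\pm^2\big),\tag{33}$$

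$$u_o=P(\psi_+)+P(\psi_-)+i\varphi_o,\qquad u_\pm=Q(\psi_\pm)\mp i\varphi.$$

Observe that $\lambda\,dS_\epsilon=\sum_\ell j_\ell\,ds_\ell$, with the complex spins $j_\ell=\lambda_\ell+\sigma_\ell u_\ell$. Consequently

$$\lambda\,\frac{\partial\mathcal F}{\partial\psi_\pm}=4P'(\psi_\pm)\big[j_o-3j_\pm\cos\alpha(\psi_\pm)\big].$$

Since $P'(0)=\beta\ne0$, a small critical point of $\mathcal F$ satisfies (31). It is thus a critical point of $S_\epsilon$ in all 93 variables.

Expanding (33) gives

$$\mathcal F=S_\epsilon(0)+\beta\sum_\pm\big(-\tfrac29\psi_\pm^3+4i\epsilon\kappa_\pm\psi_\pm\big)+O\big((|\psi|^2+\epsilon)^2\big).$$

Take $\beta=1$ if $\gamma<1$, and $\beta=i\gamma$ if $\gamma>1$. There is then a unique critical point with

$$\psi_\pm^2=6i\epsilon\kappa_\pm+O(\epsilon^{3/2}),\qquad\mathrm{Re}(i\beta\kappa_\pm\psi_\pm)>0.\tag{34}$$

It has the same leading position as the dominant saddle of Section VIII C. By local uniqueness the two coincide. Hence $F$ is exactly the value of (33) at the critical point (34).

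## X. The lifetime

Consider first the distribution in $T$, in a limit where $\epsilon\to0$ and $\lambda\epsilon^{3/2}\to\infty$. By (3) and (4), $\mathrm{Re}\,F$ is even in $\varphi_o$. Since it is also analytic, (5) gives, near $\varphi_o=0$,

$$2\lambda\,\mathrm{Re}[F(\varphi_o)-F(0)]=-4\sigma_o\varphi_o^2\,\big[1+O(\sqrt\epsilon)\big].\tag{35}$$

The rest of the period is negligible by (24). The distribution therefore tends to a normal law, with standard deviation $m/(\gamma\sqrt{2\sigma_o})$. For the state of [2], the lifetime as defined there is

$$\tau_q=\frac{2\pi m}\gamma+\frac{z_*+o(1)}{2^{1/4}\gamma^{3/4}}\,\sqrt m,\tag{36}$$

where $z_*\simeq0.34$ is the $1-1/e$ quantile of the standard normal law.

For the lifetime (2), equations (4) and (5) give

$$
\begin{aligned}
\ln\tau&=-\frac{m^2}\gamma\,\mathrm{Re}\,F\big|_{\varphi_o=0}+O(\ln m)\\
&=12\sigma\varphi^2-\frac{32\max(1,\gamma)}{\sqrt{3\lambda}}\big(\sqrt6\,\sigma|\varphi|\big)^{3/2}+O\Big(\frac{\sigma^2}\lambda+\ln m\Big).
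\end{aligned}\tag{37}
$$

At constant $\epsilon$, the second term is of order $m^2$, like the first. It changes the coefficient in the law $\ln\tau\propto m^2$ of [5], and (33) gives the corrected coefficient to all orders in $\epsilon$. For the state of [2] we find

$$\ln\tau=\frac{12\varphi^2}{6^{1/4}\sqrt{2\gamma}}\;m-\frac{32\cdot6^{3/8}\max(1,\gamma)\,|\varphi|^{3/2}}{\sqrt3\,(2\gamma)^{1/4}}\;\sqrt m+O(\ln m).\tag{38}$$

Neither definition yields a lifetime of order $m^2$.

The nature of the saddle also matters. For $\gamma<1$ it lies on the branch $\beta=1$, where the boosts are not excited and the action is that of $SU(2)$ BF theory. The Immirzi parameter then enters the exponent only through the boundary data. The branch that continues the Lorentzian Regge action is exponentially subdominant.

These results have limits. We have not computed the prefactor $B$ or the threshold $\epsilon_0$, and (4) concerns only the two-vertex complex. The exponent vanishes with $\epsilon$, so it depends on the boundary state in an essential way, in agreement with [9]. Reading (2) as a physical lifetime remains the assumption made in [5]. A state-independent decay rate has still to be derived. Section V shows that bounce times longer than $4\pi m/\gamma$ cannot be reached by time-symmetric refinement alone.

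## Appendix A: The wedge amplitude

For $h,h'\in SU(2)$ we have $\mathcal D(h'gh)=D(h')\mathcal D(g)D(h)$, where $D$ is the Wigner matrix. Unitarity gives $\mathcal D(g)^\dagger=\mathcal D(g^{-1})$.

The matrix $\mathcal D(e^{rL_3})$ is diagonal. Its entries satisfy $\overline{d_k(r)}=d_k(-r)=d_{-k}(r)$, by unitarity and by a half-turn about the $y$ axis. So it commutes with the antiunitary map $|k\rangle\mapsto(-1)^{j-k}|-k\rangle$. This map also commutes with $SU(2)$, and hence with every $\mathcal D(g)$. It follows that traces of products of $\mathcal D$'s are real, and that reversing both normals conjugates a coherent matrix element.

The standard spinor representation [10] reads

$$\langle n'|\mathcal D_j(g)|n\rangle=d_j\int_{S^2}\frac{dz}{\|gz\|^2}\left[\frac{\langle n'|gz\rangle^2\langle z|n\rangle^2}{\|gz\|^{2-2i\gamma}}\right]^j.\tag{A1}$$

On the right, $z,n,n'$ are unit spinors and $dz$ has total mass one. For a boost, this is the integral for $d_{jjk}(r)$ in [2], with $r\to-r$. That change is the automorphism $g\to(g^\dagger)^{-1}$, which leaves (9) unchanged.

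Define

$$\mu_+(g;n,n')=\max_z\frac{|\langle n'|gz\rangle\langle z|n\rangle|}{\|gz\|},\qquad\mu=\min\big\{\mu_+(g;n,n'),\ \mu_+(g;-n,-n')\big\}.$$

Since $\int dz\,\|gz\|^{-2}=r/\sinh r$, applying (A1) to both pairs of normals proves (11).

If $\mu=1$, the Möbius transformation $g$ sends $n$ to $n'$ and $-n$ to $-n'$. This is property (a).

For property (b), take $g=e^{rL_3}$ with $r\to\infty$. This map sends the sphere to the north pole, uniformly away from the south pole. So $\mu_+\to1$ requires, in the limit, that $n$ be south or $n'$ be north. With the normals reversed, it requires that $n$ be north or $n'$ be south. Both conditions hold only if $n$ and $n'$ lie at the same pole.

Finally, take $n=n'=\hat z$ and $z\propto(1,\xi)$. The logarithm of the bracket in (A1) is

$$
\begin{aligned}
s(g,\xi)={}&2\ln(g_{11}+g_{12}\xi)-(1+i\gamma)\ln(1+|\xi|^2)\\
&-(1-i\gamma)\ln\big(|g_{11}+g_{12}\xi|^2+|g_{21}+g_{22}\xi|^2\big).
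\end{aligned}\tag{A2}
$$

At $g=1$ this is $-2\ln(1+|\xi|^2)$. For $g$ near the identity we may therefore restrict $\xi$ to a small disc. There is a unique nearby critical point in the complexified variables $(\mathrm{Re}\,\xi,\mathrm{Im}\,\xi)$, and we translate the disc to be centred on it. Both steps cost $O(e^{-cj})$. This gives the form used in Section VII, with $s(g)$ the critical value.

For diagonal $g$ the critical point is $\xi=0$, and $s=\theta(w)$. Invariance under conjugation by rotations about $\hat z$ excludes terms linear in $p,q$, for every $w$. At $w=0$, put $\xi=v-q/2$ and $R=(1+i\gamma)p+i\gamma\bar q$. To second order, (A2) is

$$-2|v|^2-\tfrac12|q|^2+vR-\bar v\bar R.$$

Treating $v$ and $\bar v$ as independent, its critical value is $-\frac12(|q|^2+|R|^2)$. This proves (13).

## Appendix B: Summary of the result

Let $\lambda=m^2/2\gamma$ and $\varphi_o=\gamma T/2m-\pi$. Under the assumptions of Section II,

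$$W(m,T)=B\,\lambda^{3/2}\epsilon^7e^{\lambda F}\big[1+O(\lambda^{-1}\epsilon^{-3/2})\big].$$

The exponent $F$ is the value, at the critical point (34), of

$$
\begin{aligned}
\mathcal F&=4u_o+2\epsilon u_o^2+\sum_\pm\big(\sqrt6\,u_\pm+3\rho\epsilon u_\pm^2\big),\\
u_o&=i\varphi_o+\sum_\pm\Big[\beta\psi_\pm+\mathrm{arsinh}\sqrt2-\mathrm{arsinh}(\sqrt2\cosh\psi_\pm)\Big],\\
u_\pm&=\mp i\varphi+\ln\frac{1+2\cosh^2\psi_\pm}3-2\beta\,\mathrm{arsinh}\Big(\sqrt{\tfrac23}\sinh\psi_\pm\Big).
\end{aligned}
$$

Here $\beta=1$ for $\gamma<1$, and $\beta=i\gamma$ for $\gamma>1$. The crossing time is $2\pi m/\gamma$, and the two lifetimes are given by (36) and (37).
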